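\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}

\numberwithin{equation}{section}

\newcommand{\capacity}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[A short proof of the parabolic Wiener-type criteria]{A short proof of the Wiener-type criteria for parabolic equations with Gaussian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jung, Kim, and Lee recently showed that Lanconelli's double series test for parabolic boundary regularity, which is necessary at the exponent of the Gaussian upper bound, is sufficient at the exponent of the Gaussian lower bound.
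We give a short proof of their theorem in its full generality, for operators in both divergence and non-divergence form.
The strong Harnack inequality on heat balls and the comparison between two Wiener series are replaced by one pointwise estimate for bounded potentials, which is read off from the Gaussian bounds.
The theory of balayage is not needed.
\end{abstract}

\maketitle

\section{Introduction and main result}
Let $P$ be either of the operators
\[
Pu=\partial_t u-\sum_{i,j=1}^d D_i(a^{ij}D_ju),
\qquad
Pu=\partial_t u-\sum_{i,j=1}^d a^{ij}D_{ij}u
\]
on $\mathbb R^{d+1}$.
Here $\mathbf A=(a^{ij}(t,x))$ is a real measurable matrix, symmetric in the second case, and there are constants $0<\lambda\le\Lambda<\infty$ with
\begin{equation}\label{ellip}
\mathbf A(t,x)\xi\cdot\xi\ge\lambda\abs{\xi}^2,\qquad \abs{\mathbf A(t,x)\xi}\le\Lambda\abs{\xi}\qquad(t\in\mathbb R,\ x,\xi\in\mathbb R^d).
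\end{equation}
We write $z=(t,x)$ and $\zeta=(\tau,\xi)$, and denote the fundamental solution of $P$ by $\Gamma(z,\zeta)=\Gamma(t,x,\tau,\xi)$.
It is zero for $t\le\tau$.
As in \cite{JKL}, the term includes the identities
\begin{equation}\label{markov}
\int_{\mathbb R^d}\Gamma(t,x,s,y)\,dy=1,\qquad
\Gamma(t,x,\tau,\xi)=\int_{\mathbb R^d}\Gamma(t,x,s,y)\Gamma(s,y,\tau,\xi)\,dy
\end{equation}
for $\tau<s<t$.
The problem is to decide, from the size of the complement of an open set, which of its boundary points are regular for the Dirichlet problem.

For the heat equation, the answer is the Wiener criterion on heat balls.
Its necessity is due to Lanconelli \cite{L73} and its sufficiency to Evans and Gariepy \cite{EG}; Uchiyama \cite{U} later found a probabilistic proof.
The argument of \cite{EG} rests on a strong Harnack inequality, valid up to the pole of a heat ball.
Such an inequality also underlies the extensions to smooth coefficients \cite{GL} and to Kolmogorov operators \cite{G}, as well as Kim's recent short proof for the heat equation \cite{Kim}, where it comes from an explicit barrier.

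For measurable coefficients, Lanconelli \cite{L75} introduced a double series whose weights depend on a Gaussian exponent.
Lanconelli, Tralli, and Uguzzoni \cite{LTU} developed this approach for hypoelliptic operators with two-sided Gaussian bounds.
Their sufficient condition needs an exponent strictly larger than the one in the lower bound.
Jung, Kim, and Lee \cite{JKL} removed this loss, and theirs is the only proof of the endpoint result that we know of.
The purpose of this note is to give a simpler one.

\subsection{Gaussian bounds}
For $a>0$, let $G_a(t,x)=t^{-d/2}e^{-a\abs{x}^2/t}$ if $t>0$, and $G_a(t,x)=0$ otherwise.

\begin{condition}\label{gaussian}
There are a fundamental solution $\Gamma$ and constants $T_0\in(0,\infty]$, $0<a_0\le b_0$, and $c_0,C_0>0$ for which
\[
c_0G_{b_0}(z-\zeta)\le\Gamma(z,\zeta)\le C_0G_{a_0}(z-\zeta)\qquad(0<t-\tau<T_0).
\]
\end{condition}

\subsection{Capacities and LTU sets}
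The Gaussian capacity $\mathcal C_a(E)$ of a compact set $E$ is the supremum of $\nu(E)$ over measures $\nu\ge0$ supported in $E$ with $G_a*\nu\le1$ everywhere.
Replacing the kernel $G_a(z)$ by $G_a(-z)$ defines the adjoint capacity $\mathcal C_a^\dagger(E)$.
The thermal capacity is $\capacity(E)=(4\pi)^{d/2}\mathcal C_{1/4}(E)$.

We use the parabolic norm $\abs{z}=\max\{\abs{x},\abs{t}^{1/2}\}$.
For $z_0=(t_0,x_0)$, let $Q_r(z_0)=\{\abs{z-z_0}<r\}$ and $Q_r^-(z_0)=Q_r(z_0)\cap\{t<t_0\}$.
Given an open set $\Omega$, a number $0<\rho<1$, and integers $k,\ell\ge1$, the LTU sets in the form used in \cite{JKL} are the compact sets
\begin{multline*}
\Omega_k^\ell(z_0,\rho)=\biggl\{(t,x)\in\overline Q_{\sqrt\rho}(z_0)\setminus\Omega:\ \rho^{k+1}\le t_0-t\le\rho^k,\\
\rho^{\ell}\le\exp\Bigl(-\frac{\abs{x-x_0}^2}{t_0-t}\Bigr)\le\rho^{\ell-1}\biggr\}.
\end{multline*}

\subsection{The main result and the method}
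\begin{definition}
Let $\omega(r)$ be the supremum, over $(t,x)\in\mathbb R^{d+1}$, of the mean value of $\abs{\mathbf A(\tau,\xi)-\bar{\mathbf A}(\tau)}$ on $Q_r^-(t,x)$, where $\bar{\mathbf A}(\tau)$ is the mean value of $\mathbf A(\tau,\cdot)$ on $B_r(x)$.
We write $\mathbf A\in\mathrm{DMO}_x$ if $\int_0^1\omega(r)\,dr/r<\infty$.
\end{definition}

\begin{theorem}[{Jung, Kim, and Lee \cite[Theorem~1.6]{JKL}}]\label{main}
Assume \eqref{ellip}, and in the non-divergence case assume also that $\mathbf A\in\mathrm{DMO}_x$.
Then $P$ satisfies Condition~\ref{gaussian}.
Let $a_0,b_0$ be any exponents for which it does, let $\Omega\subset\mathbb R^{d+1}$ be bounded and open, and let $z_0\in\partial\Omega$ and $0<\rho<1$.
Put
\[
\mathscr W(b)=\sum_{k=1}^\infty\sum_{\ell=1}^\infty\rho^{b\ell-kd/2}\capacity(\Omega_k^\ell(z_0,\rho)).
\]
\begin{enumerate}
\item[(i)] If $\mathscr W(b_0)=\infty$, the point $z_0$ is regular.
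\item[(ii)] If $\mathscr W(a_0)<\infty$, the point $z_0$ is irregular.
\end{enumerate}
\end{theorem}

The validity of Condition~\ref{gaussian} is quoted here, as it is in \cite{JKL}.
It is Aronson's theorem \cite{A} in the divergence case and \cite[Remark~5.12]{DEK}, which builds on \cite{E}, in the non-divergence case; see also \cite{KLS}.
Our task is to prove (i) and (ii).

The proof of (i) in \cite{JKL} has three main components.
The first is a strong Harnack inequality on heat balls, obtained from an infinite sum of barriers \cite[\S3.1]{JKL}; it leads to a single series test.
The second is a quasi-additivity estimate for capacity, which compares the double series with the single one \cite[\S4.2]{JKL}.
The third is a theory of reduced functions and of their approximation by penalization \cite[\S\S2, 3.2]{JKL}.
We need none of these, for the following reasons.
\begin{itemize}
\item A measure with bounded potential gives mass $O(r^d)$ to cylinders of radius $r$.
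For this reason alone, its part outside a horn with vertex $z$ contributes little to the potential at $z$ (Lemma~\ref{local}).
This takes the place of the strong Harnack inequality.
\item Along the horn, the function $\abs{t}^{-1}G_{b_0}(-t,x)$ stays above a fixed multiple of its value at the vertex (Lemma~\ref{horn}).
The extra factor $\abs{t}^{-1}$ allows us to sum the double series directly, as two geometric series.
\item An explicit recursion in time produces approximate equilibrium potentials (Lemma~\ref{equil}), and these can be compared with Perron solutions directly.
\end{itemize}

Several ideas are borrowed.
The plan of localizing the measure of a potential, testing against an adjoint capacitary measure, and summing over levels comes from \cite{EG}, in the form given to it in \cite[\S2.2]{Kim} and \cite[\S4.1]{JKL}.
Step~1 of Lemma~\ref{local} uses the estimate for averages on a time slice from \cite[\S4.1]{JKL}, and the last step in the proof of (i) is modeled on \cite[\S3]{Kim}.
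Part (ii) is proved by the usual subadditivity argument \cite{L75,LTU,JKL}.
The superlevel sets of $\abs{t}^{-1}G_{b_0}(-t,x)$ are the modified heat balls known from mean value formulas \cite{Kup,W}.
The recursion in Lemma~\ref{equil} is the familiar one for the hitting probabilities of a Markov process observed at discrete times.
We do not treat the boundary modulus of continuity obtained in \cite[\S5]{JKL}.

Section~\ref{sec2} lists the classical facts that we use and constructs the potentials.
Section~\ref{sec3} contains the two estimates for horns, and Section~\ref{sec4} the proof of Theorem~\ref{main}.

\section{Parabolic potentials}\label{sec2}
From now on $z_0=0$, and we omit $z_0$ and $\rho$ from the notation for cylinders and LTU sets.
By \eqref{markov} and the semigroup property of Gaussians, $T_0$ can be replaced by any finite number if $c_0$ and $C_0$ are adjusted.
We fix $T_0>2$ so that $\overline\Omega\subset\{t<T_0-1\}$.
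The letter $C$ stands for constants depending only on $d$, $\rho$, $a_0$, $b_0$, $c_0$, and $C_0$; any further dependence is shown by a subscript.
For $0<t-\tau<T_0$ and $r>0$, the Gaussian upper bound implies
\begin{equation}\label{tail}
\Gamma(z,\zeta)\le\frac{C}{\abs{z-\zeta}^{d}},\qquad
\int_{\abs{y-x}\ge r}\Gamma(t,x,\tau,y)\,dy\le C\,\frac{t-\tau}{r^2}.
\end{equation}

\subsection{Perron solutions and step potentials}
A \emph{$P$-caloric} function is a continuous solution of $Pu=0$, weak in the divergence case and of class $W^{1,2}_{d+1,\mathrm{loc}}$ in the non-divergence case.
For bounded continuous $\psi$, put
\[
\mathscr S_\tau\psi(t,x)=\int_{\mathbb R^d}\Gamma(t,x,\tau,\xi)\psi(\xi)\,d\xi,
\]
so that $\mathscr S_\tau\psi=0$ for $t\le\tau$.
We rely on three facts from standard parabolic theory.
\begin{enumerate}
\item[(P1)] The weak maximum principle holds in cylinders $Q=(s,s')\times B$, where $B$ is a ball.
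\item[(P2)] $\mathscr S_\tau\psi$ is $P$-caloric outside $\{\tau\}\times\supp\psi$, and its restriction to $\{t>\tau\}$ takes the initial values $\psi$ continuously.
\item[(P3)] A uniformly bounded sequence of $P$-caloric functions in an open set has a subsequence that converges locally uniformly to a $P$-caloric function.
\end{enumerate}

Let $v$ be a lower semicontinuous function on an open set $D$, with values in $(-\infty,\infty]$ and finite on a dense set.
It is \emph{$P$-superparabolic} if, in each cylinder $Q\Subset D$, it dominates every $P$-caloric $\phi\in C(\overline Q)$ that it dominates on the parabolic boundary $\partial_pQ$.
For $f\in C(\partial\Omega)$, let $\mathcal U_f$ be the set of $P$-superparabolic functions in $\Omega$ that are bounded below and have lower limit at least $f(\zeta)$ at each $\zeta\in\partial\Omega$.
Put $\overline H_f=\inf\mathcal U_f$.
The origin is \emph{regular} if $\overline H_f(z)\to f(0)$ as $\Omega\ni z\to0$, for all such $f$.

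The potential of a measure $\mu\ge0$ is $\Gamma\mu(z)=\int\Gamma(z,\zeta)\,d\mu(\zeta)$.
By \eqref{markov} and Tonelli's theorem, $u=\Gamma\mu$ satisfies
\begin{equation}\label{slice}
\int_{\mathbb R^d}\Gamma(t,x,T,y)u(T,y)\,dy=\int_{\{\tau<T\}}\Gamma(z,\zeta)\,d\mu(\zeta)\le u(z)\qquad(T<t).
\end{equation}
A \emph{step potential} is a finite sum $\sum_i\mathscr S_{t_i}\psi_i$ with bounded continuous $\psi_i\ge0$.
It is the potential of the measure $\sum_i\delta_{t_i}\otimes\psi_i\,dx$.
The following routine facts are verified in Appendix~\ref{app}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] Step potentials are $P$-superparabolic in $\mathbb R^{d+1}$.
\item[(b)] A $P$-superparabolic function in $\Omega$ whose lower limits on $\partial\Omega$ are all nonnegative is itself nonnegative.
\end{enumerate}
\end{lemma}

\subsection{Capacities and approximate equilibrium potentials}
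Thermal capacity is monotone, invariant under reflection in time, and continuous along decreasing sequences of compact sets, and $\capacity(\overline Q_r(z))=r^d\capacity(\overline Q_1)<\infty$; see \cite[\S2]{EG} or \cite[Chapter~7]{W}.
By \cite[Proposizione~2]{L75} (see also \cite[(1.13)]{LTU}), the capacities $\mathcal C_a$ with different exponents are comparable.
Hence, for compact $E$,
\begin{equation}\label{caps}
\mathcal C_{b_0}(E)\le C\capacity(E),\qquad \capacity(E)\le C\,\mathcal C_{a_0}^\dagger(E).
\end{equation}

Let $\mathcal M$ be the set of measures $\mu\ge0$ with compact support in $Q_1^-$ such that $\Gamma\mu\le1$ in $\mathbb R^{d+1}$.
If $\mu\in\mathcal M$, then $c_0G_{b_0}*\mu\le1$ for $t\le0$.
This persists for $t>0$, where the values of $G_{b_0}*\mu$ are averages of its values at $t=0$.
Thus $c_0\mu|_F$ is admissible for $\mathcal C_{b_0}(F)$ whenever $F$ is compact, and \eqref{caps} gives
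\begin{equation}\label{growth}
\mu(F)\le C\capacity(F),\qquad\text{in particular}\qquad \mu(\overline Q_r(z))\le Cr^d
\end{equation}
for all $z\in\mathbb R^{d+1}$ and $r>0$.

\begin{lemma}\label{equil}
Let $K\subset Q_1^-$ be a compact neighborhood of a compact set $E$, and let $\epsilon>0$.
There is a step potential $u=\Gamma\mu$ with $\mu\in\mathcal M$, $\supp\mu\subset K$, and $u\ge1-\epsilon$ on $E$.
\end{lemma}

\begin{proof}
Take $r>0$ and a continuous function $0\le\chi\le1$, supported in $K$, that equals $1$ on $Q_r(z)$ for every $z\in E$.
Let $n>r^{-2}$ be an integer and $t_i=-1+i/n$.
Starting from $u_0=0$, define
\[
\psi_i=\chi(t_i,\cdot)\bigl(1-u_i(t_i,\cdot)\bigr),\qquad u_{i+1}=u_i+\mathscr S_{t_i}\psi_i\qquad(0\le i<n).
\]
Then $u_{i+1}=u_i$ for $t\le t_i$, while $u_{i+1}=\mathscr S_{t_i}(u_i(t_i,\cdot)+\psi_i)$ for $t>t_i$ by \eqref{markov}.
If $0\le u_i\le1$, then $\psi_i\ge0$ and
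\[
\chi(t_i,\cdot)\le u_i(t_i,\cdot)+\psi_i\le1.
\]
By induction, $u=u_n$ is a step potential with $\mathscr S_{t_i}\chi(t_i,\cdot)\le u\le1$ for all $i<n$, and its measure is supported in $K$.
Given $(t,x)\in E$, choose $i$ with $0<t-t_i\le1/n$.
Since $\chi(t_i,\cdot)=1$ on $B_r(x)$, \eqref{tail} shows that $u(t,x)\ge1-C/(nr^2)$.
It remains to take $n$ large.
\end{proof}

\section{Auxiliary estimates for horns}\label{sec3}
For $z=(t,x)$ with $t<0$, set
\[
\Phi(z)=\frac{G_{b_0}(-t,x)}{\abs{t}},\qquad h=h(z)=\frac{\abs{t}}{\abs{z}}.
\]
The length $h$ is the scale on which $\Phi$ is roughly constant near $z$.
For $M\ge1$, the \emph{horn} at $z$ is the set
\[
\Theta_M(z)=\biggl\{(t-\sigma,y):\ 0<\sigma\le\abs{z}^2,\quad \frac{\abs{y-x}}{h}\le M+\Bigl(\frac{\sigma}{h^2}\Bigr)^{2/3}\biggr\}.
\]
The exponent $2/3$ is chosen below $3/4$ for the first lemma and above $1/2$ for the second.

\subsection{Horns lie in modified heat balls}
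\begin{lemma}\label{horn}
There is $\beta=\beta(d,b_0,M)>0$ such that $\Phi\ge\beta\Phi(z)$ on $\Theta_M(z)$.
\end{lemma}

\begin{proof}
The statement is invariant under parabolic dilations, so let $h=1$.
Then $s=\abs{t}$ satisfies $s=\max\{\abs{x},\sqrt s\}$.
Hence $s\ge1$ and $\abs{x}\le s$, with equality in at least one of the two.
In either case $\abs{x}^2/s\ge s-1$.

Let $\zeta=(t-\sigma,y)\in\Theta_M(z)$, so that $\sqrt\sigma\le s$ and $\abs{y}\le s+M+\sigma^{2/3}$.
By the Cauchy--Schwarz inequality,
\[
\frac{\abs{y}^2}{s+\sigma}\le\frac{(s+M)^2}{s+\sigma/2}+\frac{\sigma^{4/3}}{\sigma/2}
\le\frac{s^2}{s+\sigma/2}+2M+M^2+2\sigma^{1/3}.
\]
Furthermore,
\[
\frac{s^2}{s+\sigma/2}=s-\frac{\sigma}{2+\sigma/s}\le s-\frac{\sigma}{2+\sqrt\sigma}\le s+2-\sqrt\sigma.
\]
It follows that
\[
\begin{aligned}
\log\frac{\Phi(z)}{\Phi(\zeta)}
&=\Bigl(\frac d2+1\Bigr)\log\Bigl(1+\frac\sigma s\Bigr)+b_0\Bigl(\frac{\abs{y}^2}{s+\sigma}-\frac{\abs{x}^2}{s}\Bigr)\\
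&\le\Bigl(\frac d2+1\Bigr)\log(1+\sigma)+b_0\bigl((M+2)^2+2\sigma^{1/3}-\sigma^{1/2}\bigr).
\end{aligned}
\]
The last expression is bounded above for $\sigma>0$.
\end{proof}

\subsection{Localization of a bounded potential}
\begin{lemma}\label{local}
For each $0<\delta<1$ there are $\kappa>0$ and $M\ge1$ with the following property.
If $\mu\in\mathcal M$ and $\Gamma\mu(0)\le1-\delta$, then
\[
\Gamma\mu(z)\le1-2\kappa+\int_{\Theta_M(z)}\Gamma(z,\zeta)\,d\mu(\zeta)\qquad\text{for all }z\in Q_1^-.
\]
\end{lemma}

\begin{proof}
Put $R=\abs{z}$ and $T=t-R^2$, so that $R^2\le-T\le2R^2<2$.
The points $\zeta=(\tau,y)\notin\Theta_M(z)$ that contribute to $\Gamma\mu(z)$ have either $\tau<T$ or $T\le\tau<t$.

\subsubsection*{Step 1. The points with $\tau<T$.}
The function $v=1-\Gamma\mu(T,\cdot)$ takes values in $[0,1]$.
Applying \eqref{slice} at the origin, we get
\[
\int_{\mathbb R^d}\Gamma(0,0,T,y)v(y)\,dy\ge\delta.
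\]
By \eqref{tail}, there is $\alpha>0$, independent of $z$ and $\mu$, such that the set $\{\abs{y}\ge\alpha R\}$ contributes at most $\delta/2$ to this integral.
For $\abs{y}<\alpha R$,
\[
\Gamma(t,x,T,y)\ge c_0e^{-b_0(\alpha+1)^2}R^{-d}\ge\frac{c_0}{C_0}e^{-b_0(\alpha+1)^2}\,\Gamma(0,0,T,y).
\]
Define $\kappa$ by $3\kappa=(c_0/C_0)e^{-b_0(\alpha+1)^2}\delta/2$.
Then \eqref{slice}, now applied at $z$, gives
\[
\int_{\{\tau<T\}}\Gamma(z,\zeta)\,d\mu(\zeta)=1-\int_{\mathbb R^d}\Gamma(t,x,T,y)v(y)\,dy\le1-3\kappa.
\]

\subsubsection*{Step 2. The points with $T\le\tau<t$ outside the horn.}
Write $\sigma=t-\tau$, $p=\abs{y-x}/h$, and $q=\abs{y-x}^2/\sigma$.
For these points, $p>M\ge1$ and $\sigma<p^{3/2}h^2$.
Hence $\abs{z-\zeta}=\abs{y-x}>Mh$ and $q^2>p$.
Since $q^{d/2}e^{-a_0q}\le Cq^{-2}\le C/p$, we have
\[
\Gamma(z,\zeta)\le C_0\abs{y-x}^{-d}q^{d/2}e^{-a_0q}\le\frac{Ch}{\abs{z-\zeta}^{d+1}}.
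\]
By \eqref{growth}, the total contribution of these points is therefore at most
\[
Ch\sum_{j=0}^\infty\frac{\mu\bigl(\overline Q_{2^{j+1}Mh}(z)\bigr)}{(2^jMh)^{d+1}}\le\frac CM.
\]
Choose $M$ so that $C/M\le\kappa$, and add the two estimates.
\end{proof}

\section{Proof of the Wiener-type criteria}\label{sec4}
Each $\Omega_k^\ell$ is a compact subset of $Q_1^-$, and its definition shows that, for $a>0$,
\begin{equation}\label{cell}
\rho^{a\ell-kd/2}\le G_a(-z)\le\rho^{-a-d/2}\rho^{a\ell-kd/2}\qquad(z\in\Omega_k^\ell).
\end{equation}

\subsection{Summation of the double series}
\begin{proposition}\label{sum}
Let $\delta$ and $\kappa$ be as in Lemma~\ref{local}, and let $\mathcal J$ be a set of pairs $(k,\ell)$.
Suppose that some $\mu\in\mathcal M$ satisfies $\Gamma\mu(0)\le1-\delta$, and $\Gamma\mu\ge1-\kappa$ on $\Omega_k^\ell$ for all $(k,\ell)\in\mathcal J$.
Then
\[
\sum_{(k,\ell)\in\mathcal J}\rho^{b_0\ell-kd/2}\capacity(\Omega_k^\ell)\le C_\delta.
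\]
\end{proposition}

\begin{proof}
Take $M$ from Lemma~\ref{local} and $\beta$ from Lemma~\ref{horn}.
Set
\[
\gamma_k^\ell=\rho^{b_0\ell-kd/2-k},\qquad
S_k^\ell=\{\zeta=(\tau,\xi):\ \tau\le-\rho^{k+1},\ \Phi(\zeta)\ge\beta\gamma_k^\ell\}.
\]
Let $(k,\ell)\in\mathcal J$ and $z\in\Omega_k^\ell$.
By \eqref{cell}, $\Phi(z)\ge\gamma_k^\ell$, so $\Theta_M(z)\subset S_k^\ell$ by Lemma~\ref{horn}.
Lemma~\ref{local} and the Gaussian upper bound now give
\[
\kappa\le C_0\int_{S_k^\ell}G_{a_0}(z-\zeta)\,d\mu(\zeta).
\]
Integrating in $z$ against a measure $\nu$ admissible for $\mathcal C_{a_0}^\dagger(\Omega_k^\ell)$, we find that $\kappa\nu(\Omega_k^\ell)\le C_0\mu(S_k^\ell)$.
By \eqref{caps},
\begin{equation}\label{capmass}
\capacity(\Omega_k^\ell)\le C_\delta\,\mu(S_k^\ell)\qquad((k,\ell)\in\mathcal J).
\end{equation}
For $\zeta=(\tau,\xi)\in Q_1^-$, we sum a geometric series in $\ell$ and then one in $k$:
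\[
\begin{aligned}
\sum_{k,\ell}\rho^{b_0\ell-kd/2}\mathbf 1_{S_k^\ell}(\zeta)
&=\sum_{k:\,\rho^{k+1}\le\abs{\tau}}\rho^k\sum_{\ell:\,\beta\gamma_k^\ell\le\Phi(\zeta)}\gamma_k^\ell\\
&\le\frac{\abs{\tau}}{\rho(1-\rho)}\cdot\frac{\Phi(\zeta)}{\beta(1-\rho^{b_0})}
\le C_\delta\,\Gamma(0,\zeta).
\end{aligned}
\]
The last step is the Gaussian lower bound, because $\abs{\tau}\Phi(\zeta)=G_{b_0}(-\zeta)$.
Now integrate against $\mu$, and use \eqref{capmass} and $\Gamma\mu(0)\le1$.
\end{proof}

\subsection{Sufficiency}
\begin{proof}[Proof of Theorem~\ref{main}(i)]
It is enough to consider $f\in C(\partial\Omega)$ with $f(0)=0$ and $\abs{f}\le1$.
Fix $0<\delta<1$, and choose $0<R<1$ so that $\abs{f}\le\delta$ on $\partial\Omega\cap\overline Q_R$.
By \eqref{tail} and \eqref{growth}, we can fix $0<r<R/2$ so small that
\begin{equation}\label{far}
\Gamma\mu\le C(r/R)^d\le\tfrac12\quad\text{in }\Omega\setminus Q_R
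\end{equation}
for every $\mu\in\mathcal M$ supported in $Q_r^-$.

On $\Omega_k^\ell$ we have $\abs{z}^2\le C\ell\rho^k$.
Hence the $(k,\ell)$ term of $\mathscr W(b_0)$ is at most $C\ell^{d/2}\rho^{b_0\ell}$, and for each $\ell$ there are at most $C_r\ell$ indices $k$ with $\Omega_k^\ell\not\subset Q_r^-$.
The terms with $\Omega_k^\ell\not\subset Q_r^-$ thus have a finite sum.
Since $\mathscr W(b_0)=\infty$, there is a finite set $\mathcal J$ such that
\[
E:=\bigcup_{(k,\ell)\in\mathcal J}\Omega_k^\ell\subset Q_r^-,\qquad
\sum_{(k,\ell)\in\mathcal J}\rho^{b_0\ell-kd/2}\capacity(\Omega_k^\ell)>C_\delta,
\]
where $C_\delta$ is the constant of Proposition~\ref{sum}.

Let $K_n\subset Q_r^-$ be compact neighborhoods decreasing to $E$.
Let $u_n$ be the potential given by Lemma~\ref{equil} for $E$, $K_n$, and $\epsilon=\kappa$.
Proposition~\ref{sum} forces $u_n(0)>1-\delta$, and $u_n$ is $P$-caloric outside $K_n$ by (P2).
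By (P3) and a diagonal argument, a subsequence converges to a $P$-caloric function $u$ in the open set $\mathbb R^{d+1}\setminus E$, which contains $\Omega\cup\{0\}$.
In view of \eqref{far},
\[
0\le u\le1,\qquad u(0)\ge1-\delta,\qquad u\le\tfrac12\quad\text{in }\Omega\setminus Q_R.
\]
Thus the $P$-caloric function $w=\delta+2(1-u)$, restricted to $\Omega$, has lower limit at least $\abs{f(\zeta)}$ at every $\zeta\in\partial\Omega$.
It belongs to $\mathcal U_f$, and Lemma~\ref{basic}(b) gives $v+w\ge0$ for every $v\in\mathcal U_f$.
Therefore $\abs{\overline H_f}\le w$ in $\Omega$, and
\[
\limsup_{\Omega\ni z\to0}\,\abs{\overline H_f(z)}\le w(0)\le3\delta.
\]
As $\delta$ was arbitrary, the origin is regular.
\end{proof}

\subsection{Necessity}
\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Apply Lemma~\ref{equil} with $\epsilon=1/2$ to $\Omega_k^\ell$ and a compact neighborhood $K$ of it, and let $u_k^\ell$ be twice the resulting potential.
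(If $\Omega_k^\ell$ is empty, put $u_k^\ell=0$.)
Then $u_k^\ell\ge1$ on $\Omega_k^\ell$.
By \eqref{growth}, \eqref{cell}, and the continuity of capacity along decreasing sequences, we can take $K$ so close to $\Omega_k^\ell$ that
\[
u_k^\ell(0)\le C\capacity(K)\max_{\zeta\in K}G_{a_0}(-\zeta)\le C\rho^{a_0\ell-kd/2}\capacity(\Omega_k^\ell)+2^{-k-\ell}.
\]
Since $\mathscr W(a_0)<\infty$, there is $m\ge1$ for which the potential $U=\sum_{k\ge m}\sum_{\ell\ge1}u_k^\ell$ satisfies $U(0)<1/2$.
Put $r=\rho^{m/2}$.
The sets $\Omega_k^\ell$ with $k\ge m$ cover $Q_r^-\setminus\Omega$, so $U\ge1$ there.

Let $f(z)=\max\{0,1-\abs{z}/r\}$ and $\tau<0$.
Only finitely many of the sets $\Omega_k^\ell$ with $k\ge m$ meet $\{t\le\tau\}$.
Adding the corresponding functions $u_k^\ell$ to $\mathscr S_\tau1=\mathbf 1_{\{t>\tau\}}$, we obtain a step potential that dominates $f$ on $\partial\Omega$.
By Lemma~\ref{basic}(a), it belongs to $\mathcal U_f$.
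Letting $\tau\uparrow0$, we conclude that $\overline H_f\le U$ in $\Omega\cap\{t<0\}$.

If the origin were regular, we would therefore have $U\ge1/2$ throughout $Q_\eta^-$ for some $\eta>0$.
Then \eqref{slice} and \eqref{tail} would give
\[
U(0)\ge\frac12\lim_{T\uparrow0}\int_{\abs{y}<\eta}\Gamma(0,0,T,y)\,dy=\frac12,
\]
contrary to the choice of $m$.
\end{proof}

\appendix
\section{Proof of the preliminary lemma}\label{app}

\begin{proof}[Proof of Lemma~\ref{basic}]
(a) Let $u=\sum_i\mathscr S_{t_i}\psi_i$.
Each term is continuous and nonnegative for $t>t_i$ and zero otherwise, so $u$ is lower semicontinuous.
Let $\phi\in C(\overline Q)$ be $P$-caloric in a cylinder $Q$, with $\phi\le u$ on $\partial_pQ$.
The times $t_i$ cut $Q$ into finitely many cylinders $(s,s')\times B$.
By (P2), $u$ is $P$-caloric in each of them, is continuous on $(s,s']\times\overline B$, and extends continuously to $t=s$ with values at least $u(s,\cdot)$.
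Applying (P1) to these cylinders in order of increasing time gives $\phi\le u$ in $Q$.

(b) Suppose that such a function $v$ is negative somewhere.
Then it has a minimum $m<0$, attained on a compact subset of $\Omega$.
Let $z=(t,x)$ be a point of this subset with the least time coordinate, and let $\overline Q_{3r}(z)\subset\Omega$.
Take a continuous function $0\le\psi\le1$ that equals $1$ on $B_r(x)$ and vanishes outside $B_{2r}(x)$.
For small $\theta>0$, set
\[
Q=(t-\theta,t+\theta)\times B_{3r}(x),\qquad \phi=\mathscr S_{t-\theta}\psi-\tfrac12\quad\text{in }Q,
\]
and extend $\phi$ continuously to $\overline Q$.
By \eqref{tail}, $\phi(z)>0$ and $\phi\le0$ on the lateral boundary of $Q$, provided $\theta$ is small enough.
On the bottom of $Q$ we have $v\ge m+\epsilon$ for some $\epsilon>0$, by lower semicontinuity and the choice of $z$.
Hence $m+\epsilon\phi\le v$ on $\partial_pQ$.
This gives $v(z)\ge m+\epsilon\phi(z)>m$, which is impossible.
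\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) \textbf{22} (1968), 607--694.

\bibitem{DEK}
H. Dong, L. Escauriaza, and S. Kim, \emph{On $C^{1/2,1}$, $C^{1,2}$, and $C^{0,0}$ estimates for linear parabolic operators}, J. Evol. Equ. \textbf{21} (2021), 4641--4702.

\bibitem{E}
L. Escauriaza, \emph{Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form}, Comm. Partial Differential Equations \textbf{25} (2000), 821--845.

\bibitem{EG}
L. C. Evans and R. F. Gariepy, \emph{Wiener's criterion for the heat equation}, Arch. Rational Mech. Anal. \textbf{78} (1982), 293--314.

\bibitem{G}
N. Garofalo, \emph{Wiener's criterion for generalized Kolmogorov equations}, preprint (2026), arXiv:2611.35592.

\bibitem{GL}
N. Garofalo and E. Lanconelli, \emph{Wiener's criterion for parabolic equations with variable coefficients and its consequences}, Trans. Amer. Math. Soc. \textbf{308} (1988), 811--836.

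\bibitem{JKL}
P. Jung, S. Kim, and S. Lee, \emph{Wiener-type criteria for parabolic equations with two-sided Gaussian bounds}, preprint (2026), arXiv:2611.31788.

\bibitem{Kim}
S. Kim, \emph{A quantitative Wiener criterion for the heat equation}, preprint (2026), arXiv:2611.39691.

\bibitem{KLS}
S. Kim, S. Lee, and G. Sakellaris, \emph{Two-sided Gaussian estimates for fundamental solutions of second-order parabolic equations in non-divergence form}, arXiv:2505.12659.

\bibitem{Kup}
L. P. Kuptsov, \emph{Mean property for the heat-conduction equation}, Math. Notes \textbf{29} (1981), 110--116.

\bibitem{L73}
E. Lanconelli, \emph{Sul problema di Dirichlet per l'equazione del calore}, Ann. Mat. Pura Appl. (4) \textbf{97} (1973), 83--114.

\bibitem{L75}
E. Lanconelli, \emph{Sul problema di Dirichlet per equazioni paraboliche del secondo ordine a coefficienti discontinui}, Ann. Mat. Pura Appl. (4) \textbf{106} (1975), 11--38.

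\bibitem{LTU}
E. Lanconelli, G. Tralli, and F. Uguzzoni, \emph{Wiener-type tests from a two-sided Gaussian bound}, Ann. Mat. Pura Appl. (4) \textbf{196} (2017), 217--244.

\bibitem{U}
K. Uchiyama, \emph{A probabilistic proof and applications of Wiener's test for the heat operator}, Math. Ann. \textbf{283} (1989), 65--86.

\bibitem{W}
N. A. Watson, \emph{Introduction to heat potential theory}, Math. Surveys Monogr., vol.~182, Amer. Math. Soc., Providence, RI, 2012.

\end{thebibliography}

\end{document}
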